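# All spectrally stable discrete solitons and vortices on the cube, the double cross and the diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every spectrally stable standing wave of the three-dimensional discrete nonlinear Schrödinger (NLS) equation that is carried, at small coupling, by the simple cube, the double cross or the diamond. Lukas, Pelinovsky and Kevrekidis tested six phase configurations on each of these sets and found one of them stable at leading order. We allow arbitrary phases and control all orders in the coupling. Each set carries exactly two stable waves up to symmetry. On the diamond both are vortices, and one is a new vortex of charge two around the body diagonal. For the vortex on the cube, the leading order gives a collision of eigenvalues of opposite Krein signature, which we resolve at sixth order. We also show that the termination rule of the earlier algorithm can reject a configuration that persists.

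## 1 Introduction

The discrete NLS equation describes condensates in deep optical lattices and arrays of coupled resonators. Its localized states can be constructed by continuation from uncoupled sites [1]. The phases of the excited sites are free in that limit, and a finite-dimensional bifurcation equation selects them [2, 3, 4]. In three dimensions, multipoles and vortices were found numerically in [5, 6].

Lukas, Pelinovsky and Kevrekidis [7] turned the Lyapunov–Schmidt reduction into a symbolic algorithm. They applied it to six configurations, with phases in $\frac\pi2\mathbb Z$, on each of three sets of nodes, and reported one stable vortex on each set. This leaves two questions.

- The phases range over a torus of dimension six or eight. Which other waves are stable?
- The algorithm gives only the leading term of each eigenvalue. For the vortex on the cube, one such term is a double root of indefinite signature, which higher orders could move off the imaginary axis. Is that vortex stable? The evidence in [7] on this point is numerical.

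Later work developed Lyapunov–Schmidt and normal form methods for degenerate configurations, with applications to chains and to the square cell [8, 9, 10]. To our knowledge, neither question has been settled. We answer both.

We use several known ideas. The reduced function is the effective Hamiltonian of [2, 3]. The quadratic eigenvalue problem in Section 3 is an exact version of the truncated one in [4, 7]. Testing a Hessian by rotating blocks of phases is standard in the study of synchronization [11, 12]. Stable vortices of charge two are known in planar hexagonal lattices [13].

Section 2 states the result. Section 3 gives stability criteria for any finite set of nodes. Section 4 finds the possible limits of stable waves, and Section 5 decides which limits occur. Section 6 compares the outcome with [7], and Section 7 concludes.

## 2 Formulation of the problem

Let $\Sigma$ denote the sum over the six nearest neighbours in $\mathbb Z^3$. Standing waves $u=e^{i(1-6\epsilon)t}\phi$ of $i\dot u+\epsilon(\Sigma-6)u+|u|^2u=0$ satisfy

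$$L\phi=0,\qquad L=1-|\phi|^2-\epsilon\Sigma. \tag{2.1}$$

Perturbations with growth rate $\lambda=-i\omega$ satisfy

$$H\begin{pmatrix}a\\ b\end{pmatrix}:=\begin{pmatrix}La-\phi\rho\\ Lb-\bar\phi\rho\end{pmatrix}=\omega\sigma_3\begin{pmatrix}a\\ b\end{pmatrix},\qquad \rho=\bar\phi a+\phi b,\quad \sigma_3={\rm diag}(1,-1). \tag{2.2}$$

The wave is *stable* if the spectrum of $\sigma_3H$ is real.

A *wave on* a finite set $S$ is a solution of (2.1) with $\||\phi|-1_S\|_{l^2}<\delta$, where $\delta>0$ is small and fixed. We consider the three sets of [7]:

1. the *simple cube* $\{\pm\frac12\}^3$, with the lattice shifted accordingly;
2. the *double cross* $\{(\pm1,0,l),(0,\pm1,l):l=\pm1\}$;
3. the *diamond* $\{\pm e_1,\pm e_2,\pm e_3\}$.

The symmetries of the problem are phase rotation, complex conjugation and the lattice symmetries of $S$.

**Theorem 1 (Classification).** *There is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, each of the three sets carries exactly two stable waves up to symmetry. Their limits $z_n$, $n\in S$, as $\epsilon\to0$ are listed in Table 1.*

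**Table 1.** The stable waves. Copies are counted modulo phase rotation only.

| Set | Limit $z_n$ | Type | Copies |
|---|---|---|---|
| cube | $8n_1n_2n_3$ | real octupole | 1 |
| cube | $2\sqrt2\,(n_1+in_2)n_3$ | vortex of [7] | 6 |
| double cross | $(n_1^2-n_2^2)n_3$ | real stack of quadrupoles | 1 |
| double cross | $(n_1+in_2)n_3$ | vortex of [7] | 2 |
| diamond | $n_1^2-n_2^2+in_3$ | vortex of [7] | 6 |
| diamond | $n_1^2+e^{2\pi i/3}n_2^2+e^{4\pi i/3}n_3^2$ | new vortex | 2 |

In the last row the phase drops by $2\pi/3$ at each step of the hexagon $e_1,-e_3,e_2,-e_1,e_3,-e_2$, which encircles the axis $(1,1,1)$. This vortex therefore has charge two. It differs from the unstable diagonal vortex of [6], which has charge one and occupies other nodes.

## 3 The Lyapunov–Schmidt reduction

In this section $S$ is any set of $N$ nodes. Solutions of (2.1) are the critical points of

$$\Lambda=\|\phi\|^2-\tfrac12\|\phi\|_4^4-\epsilon\langle\Sigma\phi,\phi\rangle .$$

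On $S$ write $\phi_n=r_nz_n$ with $z_n=e^{i\theta_n}$, and extend $z$ by zero. Let $P$ be the restriction to the complement of $S$.

At $\epsilon=0$, $r=1$, $P\phi=0$, the Hessian of $\Lambda$ in $(r,P\phi)$ is invertible. The implicit function theorem eliminates these variables analytically in $(\theta,\epsilon)$, with $\phi=z+O(\epsilon)$. Let $W(\theta,\epsilon)$ be the resulting value of $N/2-\Lambda$. Waves on $S$ correspond one-to-one to critical points of $W(\cdot,\epsilon)$, and $W$ inherits all symmetries.

Put $f=P\Sigma(rz)$ and $\psi=\epsilon(1-\epsilon P\Sigma P)^{-1}f$. Eliminating $P\phi$ first shows that $W$ is the critical value in $r$ of

$$\tfrac12\sum_{n\in S}(1-r_n^2)^2+\epsilon\langle\Sigma(rz),rz\rangle+\epsilon\langle f,\psi\rangle+\tfrac12\|\psi\|_4^4+\epsilon^6\|f\|_6^6+O(\epsilon^7). \tag{3.1}$$

Hence $W=\sum_{k\ge1}\epsilon^kW_k$, with

$$W_1=\langle\Sigma z,z\rangle,\qquad W_2=\|P\Sigma z\|^2-\tfrac12\sum_{n\in S}\big({\rm Re}\,\bar z_n(\Sigma z)_n\big)^2. \tag{3.2}$$

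Set $\kappa=2$ if $n_1+n_2+n_3$ has constant parity on $S$, and $\kappa=1$ otherwise. Thus $\kappa=1$ for the cube and $\kappa=2$ for the other two sets.

If $\kappa=2$, changing the sign of $\phi$ on one sublattice shows that $W$ is even in $\epsilon$, and $W_2=\|\Sigma z\|^2$. At a critical point of $W_2$ the numbers $\bar z_n(\Sigma^2z)_n$, $n\in S$, are real. At such a point (3.1) gives

$$W_4=\|\Sigma^2z\|^2+\tfrac12\|\Sigma z\|_4^4-\tfrac32\|\Sigma^2z\|^2_{l^2(S)}. \tag{3.3}$$

Below, $W''$ denotes the Hessian in $\theta$.

**Theorem 2 (Stability).** *There is $C=C(S)$ such that the following holds for every wave on $S$ and all small $\epsilon>0$.*

*(a) If $W''\ge0$, the wave is stable.*

*(b) If the wave is stable, then $W''\ge-C\epsilon^{2\kappa}$.*

*Proof.* At $\epsilon=0$ the spectrum of $\sigma_3H$ is $\{0,\pm1\}$, and $H$ is the identity on the spectral subspaces of $\pm1$. For small $\epsilon$, $H$ is still positive definite on the perturbed subspaces. It defines an inner product there in which $\sigma_3H$ is self-adjoint, so this part of the spectrum is real. It remains to study a small fixed disc $|\omega|\le\omega_0$.

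In real coordinates, $H-\omega\sigma_3$ becomes $H+i\omega J$, where $H=\frac12\Lambda''$ and $J$ represents multiplication by $i$. Let block 1 consist of the directions $iz_n$, $n\in S$. Let block 2 consist of the amplitude directions $z_n$ and all directions off $S$. Then $J_{11}=0$ and $H_{12}=O(\epsilon)$. Up to $O(\epsilon)$, the block $H_{22}$ equals $-2$ on the amplitudes and $1$ off $S$.

The spectrum in the disc therefore consists of the zeros of $\det D(\omega)$, where $R={\rm diag}(r_n)$ and

$$D(\omega)=2R\big[H_{11}-(H_{12}+i\omega J_{12})(H_{22}+i\omega J_{22})^{-1}(H_{21}+i\omega J_{21})\big]R .$$

This matrix is Hermitian for real $\omega$. By the definition of $W$, we have $D(0)=-W''$. At $\epsilon=0$, we have $D=\omega^2I$. Consequently

$$D(\omega)=-W''+\omega G+\omega^2\big(I+O(\epsilon+|\omega|)\big),\qquad G=O(\epsilon^\kappa). \tag{3.4}$$

For $\kappa=1$ the bound on $G$ follows from $H_{12}=O(\epsilon)$. For $\kappa=2$ the range of $H_{21}$ lies off $S$, while $J_{12}$ sees only amplitudes. The operator $H_{22}^{-1}$ couples these two at order $\epsilon$, which gives the second factor of $\epsilon$.

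(a) Let $D(\omega_*)v=0$ with $|v|=1$. The function $v^*D(\omega)v$ is real on the real axis and positive at $\pm\omega_0$. By Rouché's theorem it has exactly two zeros in the disc. If it is nonpositive at some real point, both zeros are real. When $W''\ge0$, the origin is such a point, so $\omega_*$ is real.

(b) Let $-m^2<0$ be the least eigenvalue of $W''$. Choose a circle with centre $im$ and radius in $[m/4,m/2]$ that stays at distance at least $cm$ from the $2N$ square roots of the eigenvalues of $W''$. This is possible with $c=c(N)>0$. On this circle,

$$\|(\omega^2-W'')^{-1}\|\le\frac1{cm|\omega|},\qquad \|D-(\omega^2-W'')\|\le C|\omega|\big(\epsilon^\kappa+m(\epsilon+m)\big).$$

Since $m=O(\epsilon^{1/2})$, the product of these bounds is less than one once $m/\epsilon^\kappa$ is large. Then $\det D$ has a zero inside the circle, and this zero has ${\rm Im}\,\omega>0$. ∎

Call $z$ *admissible* if $\nabla W_\kappa=0$ and $W_\kappa''\ge0$ at $z$. By Theorem 2(b), every limit of stable waves is admissible.

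Admissible points can lie on lines of critical points, and the kernel of the Hessian can jump along such a line. The next lemma handles this. We apply it modulo phase rotation, with $F=\epsilon^{-2}W$ and $\eta=\epsilon^2$.

**Lemma 3.** *Let $F=F_0+\eta F_1+O(\eta^2)$ be analytic near $0\in\mathbb R^k$. Suppose that all points $te$ of a line are critical for $F_0$, and that ${\rm Ker}\,F_0''(0)=\mathbb Re\oplus K$. Suppose also that $B=\frac{d}{dt}F_0''(te)|_{t=0}$ is nondegenerate on $K$, where $K=0$ is allowed. Put $g(t)=F_1(te)$.*

*(a) If $g'(0)\ne0$, no sequence of critical points with $F''\ge-C\eta$ tends to $0$ as $\eta\downarrow0$.*

*(b) If $K=0$, $F_0''(0)\ge0$ and $g'(0)=0<g''(0)$, then for small $\eta>0$ there is exactly one critical point near $0$, and $F''>0$ there.*

*Proof.* Eliminate the nondegenerate variables. This leaves a function $\tilde F(t,y,\eta)$, $y\in K$, with

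$$\tilde F(t,y,0)={\rm const}+\tfrac12y\cdot\big(tB+O(t^2)\big)y+O(|y|^3),\qquad \tilde F_\eta(t,0,0)=g(t).$$

Part (b) follows from the implicit function theorem applied to $\tilde F_t/\eta$.

In (a), the equation $\tilde F_t=0$ gives $\eta\le C|y|^2$, which is impossible if $K=0$. Otherwise $\tilde F_y=0$ gives $|t|\le C|y|$. Hence

$$\tilde F_{tt}=O(|y|^2),\qquad \tilde F_{ty}=By+O(|y|^2),\qquad \tilde F_{yy}=O(|y|).$$

On the vector $(1,-\mu By/|By|)$, with $\mu>0$ small and fixed, the Hessian is at most $-c|y|\le-c'\sqrt\eta$. This contradicts $F''\ge-C\eta$, which implies $\tilde F''\ge-C'\eta$. ∎

## 4 Admissible configurations

**Proposition 4.** *Up to symmetry, the admissible configurations are the following.*

- *Cube: the two configurations of Table 1.*
- *Diamond: the last row of Table 1, and the arc $n_1^2-n_2^2+e^{i\gamma}n_3$ with $\frac\pi4\le\gamma\le\frac{3\pi}4$.*
- *Double cross: $(n_1^2-n_2^2)n_3$, the arc $(n_1+e^{i\gamma}n_2)n_3$ with $\frac\pi3\le\gamma\le\frac{2\pi}3$, and the point $t=\frac\pi4$ of the line*

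$$z=\cos t\,(n_1^2-n_2^2)+i\sin t\,(n_1-n_2)n_3. \tag{4.1}$$

We will often use the fact that a *null* vector of a nonnegative quadratic form lies in its kernel.

For the cube and the double cross we need one more tool. Consider an energy $-\sum J_{ab}{\rm Re}\,\bar z_az_b$. A *ring* is a partition of the nodes into blocks $B_1,\dots,B_4$ with no coupling between opposite blocks. Its *links* are

$$Z_j=\sum_{a\in B_j,\ b\in B_{j+1}}J_{ab}\bar z_az_b,\qquad j\in\mathbb Z_4.$$

Rotate the blocks lying between two links. At an admissible point this shows that all links have the same imaginary part $I$, the *current*, and that

$${\rm Re}(Z_j+Z_k)\ge0\qquad(j\ne k). \tag{4.2}$$

**Lemma 5.** *At an admissible point, suppose that $\Pi=Z_1Z_2Z_3Z_4$ is real. Then one of the following holds.*

*(i) $I=0$. In this case all links are positive if $\Pi>0$, and nonnegative if $\Pi=0$.*

*(ii) $I\ne0$, and all links are purely imaginary.*

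*(iii) $I\neq0$ and $\Pi<0$. After complex conjugation if necessary, the arguments of the links lie in $(0,\pi)$ and add up to $\pi$.*

*Proof.* Case (i) follows from (4.2). If $I>0$, then (4.2) says that any two arguments add up to at most $\pi$. The sum of all four is a multiple of $\pi$. It is therefore $\pi$, or it is $2\pi$ with all four arguments equal to $\pi/2$. ∎

### 4.1 The simple cube

After multiplying $z$ by $8n_1n_2n_3$, the energy is a positive multiple of $-\sum_{\rm edges}{\rm Re}\,\bar z_az_b$. The octupole becomes the constant state. The vortex becomes two equal horizontal faces on which the phase advances by quarter turns. Both are admissible, since all edge cosines are nonnegative. For each of the three directions, the four parallel edges are the blocks of a ring.

*Step 1: a ring whose links all have zero real part forces the vortex.* Take its direction to be vertical. All block rotations are null, so they lie in the kernel. Hence every horizontal edge has cosine zero.

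The sines at each vertex add up to zero, so the two horizontal sines cancel and the vertical one vanishes. Rotating a single vertex shows that the vertical cosine is $+1$. This is the vortex.

*Step 2: a product identity.* For a face with consecutive values $z_1,\dots,z_4$, put $A=z_1z_3+z_2z_4$. Then $A^2=z_1z_2z_3z_4|A|^2$, and a link across this face is $\bar z_1\bar z_4A$.

Let $p$ be the product of all eight values. The ring in direction $k$ has $\Pi_k=\bar p\prod A$, where the product runs over the four faces parallel to that direction. It follows that each $\Pi_k$ is real and that

$$\Pi_1\Pi_2\Pi_3=\prod_{\rm faces}|A|^2 .$$

From now on assume that the configuration is not the vortex.

*Step 3: no $A$ vanishes.* Some $\Pi_k$ is positive, say the vertical one. By Lemma 5 and Step 1, its links are positive.

Two unit numbers with positive sum are conjugate and have positive real part. So, after a phase rotation, the top face is the conjugate of the bottom face. Then $p=1$, the side faces have $A>0$, and the top and bottom faces have conjugate values of $A$.

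Thus all three $\Pi_k$ are positive, all links are positive, and every edge has positive cosine. The phase increments, taken in $(-\frac\pi2,\frac\pi2)$, add up to zero around each face. So $\theta$ lifts to a real function. The equation at its maximum shows that it is constant.

*Step 4: some $A$ vanishes, say on the bottom face.* Parallel edges of that face have opposite cosines. Both horizontal rings have a zero link, so all their links are nonnegative.

Suppose that $A$ also vanishes on the top face. Then the vertical ring has ${\rm Re}(Z_1+Z_3)={\rm Re}(Z_2+Z_4)=0$. By (4.2) all four real parts vanish, and Step 1 applies.

Otherwise the top links are positive, so the increments around the top face are $(\beta,-\beta,\beta,-\beta)$ with $|\beta|<\pi/2$. There are two possibilities.

- Some vertical edge has negative cosine. Then the two adjacent side links vanish. At the lower end of this edge all three cosines are negative, which is not admissible.
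- All vertical cosines are nonnegative. Then the vertical increments alternate in sign, and hence so do the increments around the bottom face. Since $A=0$ there, the latter equal $\pm\pi/2$. The horizontal sines at a bottom vertex then add up to $\pm2$, which the vertical edge cannot balance.

This proves Proposition 4 for the cube. ∎

### 4.2 The diamond

Write $z_{\pm e_j}=\zeta_je^{\pm id_j}$ with $|\zeta_j|=1$. Put $x_j=\cos d_j$ and $T=\sum x_j\zeta_j$. Counting two-step paths gives

$$W_2=30+8U,\qquad U=|T|^2-\tfrac12\sum x_j^2 .$$

Suppose $T\ne0$, and rotate so that $T>0$. The critical point equations are

$$x_j\,{\rm Im}\,\zeta_j=0,\qquad \sin d_j\,(2T\,{\rm Re}\,\zeta_j-x_j)=0 .$$

So either $x_j=0$ and $\zeta_j=\pm i$, or we may take $\zeta_j=1$ and $x_j\in\{1,-1,2T\}$.

If $x_j,x_k>0$, rotating $\zeta_j,\zeta_k$ at the rates $x_k,-x_j$ gives $U''<0$. Hence exactly one $x_j$ is positive, and $T>0$ forces the other two to vanish. Varying their $d_j$ with $\delta T=0$ again gives $U''<0$.

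Therefore $T=0$ and $x_j\in\{0,\pm1\}$, and

$$U''=2|\delta T|^2+\sum_{x_j\ne0}\delta d_j^2-\sum_{x_j=0}\delta d_j^2. \tag{4.3}$$

If all three $x_j$ vanish, there is a negative direction with $\delta T=0$. Exactly two cannot vanish, because $T=0$.

If none vanishes, the $x_j\zeta_j$ form an equilateral triangle. This is the new vortex, and (4.3) is positive definite modulo phase rotation.

If only $x_3$ vanishes, then $z=n_1^2-n_2^2+e^{i\gamma}n_3$. Minimizing (4.3) over the variations of $\zeta_1,\zeta_2$ leaves

$$\delta d_1^2+\delta d_2^2-\cos2\gamma\;\delta d_3^2. \tag{4.4}$$

This gives the stated arc. In the notation of Lemma 3, $K=0$ in its interior. At the endpoints, $\dim K=1$ and $B\ne0$. ∎

### 4.3 The double cross

Multiply $z$ by $(n_1^2-n_2^2)n_3$. In layer $l=1,2$, write the new values over $\pm e_1$ and $\pm e_2$ as

$$p_l^\pm=e^{i(m_l\pm d_l)},\qquad q_l^\pm=e^{i(k_l\pm f_l)}.$$

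Put $x_l=\cos d_l$, $s_l=\sin d_l$, $y_l=\cos f_l$ and $\alpha_l=m_l-k_l$. Then $W_2={\rm const}+4U$, where

$$U=\sum_l(x_l^2+y_l^2-4x_ly_l\cos\alpha_l)-\cos(m_1-m_2)\cos(d_1-d_2)-\cos(k_1-k_2)\cos(f_1-f_2).$$

Shifting $(m_l,d_l)$ or $(k_l,f_l)$ by $(\pi,\pi)$ does not change $z$. We may also exchange the two layers, exchange $p$ with $q$, or exchange the labels $\pm$ on $p$ or on $q$.

We use three rings. The *$\alpha$-ring* has blocks $\{p_1^\pm\},\{q_1^\pm\},\{q_2^\pm\},\{p_2^\pm\}$ and links

$$4x_1y_1e^{-i\alpha_1},\quad \cos(f_1-f_2)e^{i(k_2-k_1)},\quad 4x_2y_2e^{i\alpha_2},\quad \cos(d_1-d_2)e^{i(m_1-m_2)}.$$

Put $\sigma_l=d_l+f_l$ and $\tau_l=d_l-f_l$. The *$\sigma$-ring* has blocks $\{p_l^+,q_l^+\}$ and $\{p_l^-,q_l^-\}$. Its links within the layers are $(2\cos\alpha_1-\cos\tau_1)e^{i\sigma_1}$ and $(2\cos\alpha_2-\cos\tau_2)e^{-i\sigma_2}$. Its product is

$$\Pi_\sigma=\tfrac12(2\cos\alpha_1-\cos\tau_1)(2\cos\alpha_2-\cos\tau_2)\big(\cos(\alpha_1-\alpha_2)+\cos(\tau_1-\tau_2)\big). \tag{4.5}$$

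The *$\tau$-ring* is obtained by exchanging $q^+$ with $q^-$, which exchanges $\sigma$ with $\tau$.

**Step 1: the $\alpha$-ring carries no current.**

In case (ii) of Lemma 5 we have $\cos\alpha_1=\cos(m_1-m_2)=0$ and $x_1\ne0$. Then $U_{d_1}=0$ gives $s_1=0$, so $U_{d_1d_1}=-2$, which is not admissible.

Assume case (iii). By the symmetries we may take $x_l,y_l>0$ and $\cos(d_1-d_2)<0<\cos(f_1-f_2)$. Replace $d_2,f_2$ by $-d_2,-f_2$. We can then arrange that

$$0<d_2\le d_1<\tfrac\pi2,\quad |f_l|<\tfrac\pi2,\quad d_1+d_2=\pi-u,\quad f_1+f_2=v,\quad 0<u<\tfrac\pi2,\quad 0\le v<\tfrac\pi2 .$$

Let $\beta_1,\chi,\beta_2,\xi>0$ be the arguments of the four links. They vary subject to $\beta_1+\beta_2+\xi+\chi=\pi$, and

$$U=\sum_l(x_l^2+y_l^2-4x_ly_l\cos\beta_l)+\cos\xi\cos(d_1+d_2)-\cos\chi\cos(f_1+f_2).$$

Put $b=\cos u$, $h=\sin u$, $c=\cos\xi$, $\nu=s_2/s_1$ and $A_l=4x_ly_l\cos\beta_l$. The critical point equations include

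$$I=A_l\tan\beta_l=b\sin\xi=\cos v\sin\chi,\qquad A_l=2x_l^2+ch\cot d_l, \tag{4.6}$$

where the first equality is read as $A_l=I\cot\beta_l$. The second derivative of $U$ in each of the four arguments is $I$ times its cotangent. Moreover,

$$U_{d_1d_1}=2s_1^2+c\nu,\qquad U_{d_l\beta_l}=-I\tan d_l,\qquad U_{d_1\xi}=h\sin\xi .$$

Since $2d_1\ge\pi-u$, we also have

$$\sin2d_1\le h,\qquad h\tan d_1\ge1+b,\qquad 2x_1^2<\nu=b+h\cot d_1\le1. \tag{4.7}$$

*(a) We claim that $\xi<u$.* Vary $d_1$ and take $\delta\beta_1=-\delta\xi$. This gives $2x_1^2+c\nu\ge0$ and

$$(2s_1^2+c\nu)(2x_1^2+c\nu)\ge\nu^2(1-c^2)\tan^2d_1. \tag{4.8}$$

Suppose $c\le0$, and put $g=-c\nu\in[0,2x_1^2]$. By (4.7), the right side of (4.8) exceeds $(2x_1^2-g)(2s_1^2+g\tan^2d_1)$, which is at least the left side.

Suppose $0<c\le b$. Then the left side is at most $h^2+2b+b^2=1+2b$. The right side is at least $(bh\tan d_1+h^2)^2\ge(1+b)^2$.

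Both cases are contradictory. Hence $c>b$, and in particular $A_l>0$.

*(b) We claim that $\beta:=\beta_1+\beta_2\le\pi/2$.* Otherwise $I^2>A_1A_2$. Put $w=\cos(d_1-d_2)\in(b,1]$. The variation $\delta d_1=-\delta d_2=1$, $\delta\beta_1=-\delta\beta_2=t$ gives

$$U''=Y-2tI(\tan d_1+\tan d_2)+t^2X,$$

where

$$X=A_1+A_2=2-2bw+\frac{2ch^2}{w+b},\qquad Y=X+4bw .$$

Using $2s_1s_2=w+b$ and $2x_1x_2=w-b$, we find

$$A_1A_2(\tan d_1+\tan d_2)^2=4h^2+\frac{8ch^4w+4c^2h^4}{w^2-b^2}.$$

Subtract $XY$. The terms in $c^2$ leave a nonnegative remainder, so the difference is at least

$$-4b^2(1-w^2)+\frac{8cb(1-bw)h^2}{w^2-b^2}.$$

This is nonnegative because $c>b$, $1-bw\ge1-w^2$ and $h^2\ge w^2-b^2$. Hence $U''<0$ for some $t$, a contradiction.

*(c) We claim that $\beta_2\le\beta_1<\pi/3$.* The first inequality follows from $A_1\le A_2$. By (b), $\cot\chi\le\tan\xi$. For $t>0$ take

$$\delta d_1=1,\qquad \delta\beta_1=t,\qquad \delta\xi=-t\sin^2\xi,\qquad \delta\chi=-t\cos^2\xi .$$

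Then

$$0\le U''\le U_{d_1d_1}-2tI\tan d_1+t^2I(\cot\beta_1+\tfrac12).$$

By (4.6) and (4.7), it follows that

$$U_{d_1d_1}(\cot\beta_1+\tfrac12)\ge I\tan^2d_1=\tan\beta_1\,(2s_1^2+ch\tan d_1)\ge U_{d_1d_1}\tan\beta_1 .$$

So $\tan\beta_1\le\cot\beta_1+\frac12$, which gives the claim.

*(d) We claim that $u+v\ge\beta$.* Otherwise (4.6), (a) and (b) give

$$b=\cos v\,\frac{\sin(\beta+\xi)}{\sin\xi}>\cos(\beta-u)\frac{\sin(\beta+u)}{\sin u}=b+\frac{\sin2\beta}{2\sin u}\ge b .$$

The last factor of (4.5) now equals $\cos\beta-\cos(u+v)\ge0$. The other factors are positive by (c). So the $\sigma$-ring falls under case (i) or (ii) of Lemma 5.

In case (i), $\sin(d_l+f_l)=0$, so $d_l+f_l=0$ for both $l$. But these two numbers add up to $\pi-u+v>0$. In case (ii), the real parts of the two vertical links add up to zero. But their sum is $I(\cot\xi+\cot\chi)>0$. This completes Step 1.

We return to the original variables. Each layer now satisfies $x_ly_l\sin\alpha_l=0$.

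**Step 2: the case $\sin\alpha_1=\sin\alpha_2=0$.**

We may take $\alpha_l=0$. The energy of layer $l$ is then $(2-\cos\sigma_l)(2-\cos\tau_l)-3$, and $\Pi_\sigma,\Pi_\tau\ge0$.

The vertical terms contribute at most $\frac12$ to $U_{\tau_l\tau_l}$. Hence $\sin\tau_l=0$ implies $\cos\tau_l=1$, and likewise for $\sigma_l$.

If neither ring carries a current, each layer is therefore constant. Rotating one layer shows that the two constants agree. This is the first configuration of Proposition 4, and $U''>0$ there modulo phase rotation.

Otherwise one ring, say the $\sigma$-ring, falls under case (ii). Then $\cos\sigma_l=0$, and the variation $\delta\sigma_1=\delta\sigma_2$ is null. Pairing it with $\delta\tau_l$ gives $\sin\tau_l=0$. Hence $p_l^\pm=q_l^\pm$, and consecutive blocks differ by the same quarter turn. This is the point $t=\pi/4$ of (4.1).

At this point the kernel of $U''$ consists exactly of the block rotations, and $U''$ is positive on a complement. On the fixed set of the exchange $p\leftrightarrow q$, the function $U$ is the energy of a ring of four equal bonds. The whole line (4.1) is therefore critical, with bond cosines $\pm\cos2t$ in alternation.

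The block rotations $(1,1,-1,-1)$ and $(1,-1,-1,1)$ span $K$. On them the Hessian is diagonal, with entries $\pm8\cos2t$. Thus $B$ is nondegenerate.

**Step 3: the remaining case.**

We may assume $\sin\alpha_1\ne0$ and $d_1=\pi/2$. All links of the $\alpha$-ring are nonnegative. With $c=\cos(m_1-m_2)$, the equations $U_{d_l}=0$ read

$$4y_1\cos\alpha_1+cx_2=0,\qquad s_2(4y_2\cos\alpha_2-2x_2)=cx_2. \tag{4.9}$$

*If $s_2=0$,* the rotation of $\{p_1^\pm\}$ is null. Pairing it with $\delta d_2$ gives $c=\pm1$. Pairing it with $\delta d_1$ then gives $y_1=0$. This contradicts (4.9).

*If $s_2x_2\ne0$,* then $c=\pm1$ and $cs_2>0$. By (4.9), $y_1y_2\ne0$, so $\sin\alpha_2=0$. Then $\sin(k_1-k_2)\ne0$, and the link between the $q$-blocks must vanish. The rotation of $\{q_1^\pm\}$ is therefore null. Pairing it with $\delta d_1$ gives $y_1\sin\alpha_1=0$, a contradiction.

*If $x_2=0$,* the joint rotation of both $q$-blocks is null, so $y_l\sin\alpha_l=0$. Together with (4.9), this gives $y_1=y_2=0$. Both vertical links now have modulus one, so they equal one and the layers agree. Hence $z=(n_1+e^{i\gamma}n_2)n_3$, with $\cos\gamma=\pm\cos\alpha$ and $\alpha=\alpha_1=\alpha_2$.

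On this line,

$$U''=\sum_l(2\delta d_l^2+2\delta f_l^2-8\cos\alpha\,\delta d_l\delta f_l)+\sum_{X=m,d,k,f}(\delta X_1-\delta X_2)^2 .$$

This form is nonnegative exactly when $|\cos\gamma|\le\frac12$. Again $K=0$ in the interior of the arc, while $\dim K=1$ and $B\ne0$ at its endpoints. Proposition 4 is proved. ∎

## 5 Persistence and stability of the admissible configurations

By compactness, stable waves with small $\epsilon$ lie near the set described in Proposition 4. To prove Theorem 1, it suffices to examine a neighbourhood of each admissible point.

The two real configurations and the new diamond vortex are nondegenerate minima of $W_\kappa$ modulo phase rotation. Each continues uniquely and is stable by Theorem 2(a).

### 5.1 The critical lines

On both arcs, $z=z^{(1)}+e^{i\gamma}z^{(2)}$, where $z^{(1)}$ and $z^{(2)}$ are real and have opposite parity under a reflection. The quadratic terms of (3.3) are therefore independent of $\gamma$.

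The supports of $\Sigma z^{(1)}$ and $\Sigma z^{(2)}$ meet in eight nodes. At four of them $|\Sigma z|^2=2+2\cos\gamma$, and at the other four $|\Sigma z|^2=2-2\cos\gamma$. In both cases,

$$W_4={\rm const}+16\cos^2\gamma. \tag{5.1}$$

Theorem 2(b) and Lemma 3(a) exclude every point of the two closed arcs except $\gamma=\pi/2$. At that point, Lemma 3(b) and Theorem 2(a) give exactly one wave modulo phase rotation, and it is stable.

Now consider the line (4.1). Its two real profiles are eigenvectors of the compression of $\Sigma^2$ to $S$, both with eigenvalue $4$. So the last term of (3.3) is constant.

The numbers of four-step walks with displacement $(0,0,0)$, $(1,1,0)$, $(2,0,0)$, $(2,1,1)$, $(2,2,0)$ are $90,48,28,12,6$. For the compression of $\Sigma^4$, the two profiles therefore have eigenvalues

$$90-96+28+28-24+6=32,\qquad 90-28-28+6=40 .$$

Also, $|\Sigma z|=2|\cos t|$ at four nodes and $|\Sigma z|=2|\sin t|$ at four others, while $|\Sigma z|$ is independent of $t$ elsewhere. Thus

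$$W_4={\rm const}+64\sin^2t+32(\cos^4t+\sin^4t).$$

The derivative at $t=\pi/4$ equals $64$, so Lemma 3(a) excludes this point. Theorem 1 is proved for the diamond and the double cross.

### 5.2 Uniqueness of the vortex on the cube

Use as coordinates the four deviations from antiphase along the vertical edges, together with the mean phases of these edges. The function $W$ is even in the four deviations. At the vortex, $W_1$ has positive definite Hessian in them. So they vanish at every nearby critical point, which means that $z$ is odd in $n_3$.

Write the values at the two pairs of opposite corners of the top face as $e^{i(m\pm d)}$ and $e^{i(k\pm f)}$. Then $x=\cos d$, $y=\cos f$ and $g=\cos(m-k)$ are local coordinates modulo phase rotation, centred at the vortex.

The function $W$ is even in each of $d$, $f$ and $m-k$. It is also unchanged when two of $x,y,g$ change sign. Hence it is a power series in $x^2,y^2,g^2$ and $xyg$. In particular, the origin is critical for every $\epsilon$.

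By (3.2), $W_1={\rm const}+16xyg$, and the quadratic part of $W_2$ is $-8(x^2+y^2)$.

On the axis $x=y=0$ we have $z=z^{(1)}+e^{i(m-k)}z^{(2)}$, up to a phase factor. The profiles $z^{(1)},z^{(2)}$ are real and have opposite parity under $n_1\leftrightarrow n_2$. All $r_n$ are equal by symmetry, and $\|P\Sigma z\|_6$ is constant.

Up to $O(\epsilon^7)$, the only term of (3.1) that depends on $g$ is therefore $\frac12\|\psi\|_4^4$. It contributes $2g^2\sum(\psi^{(1)}\psi^{(2)})^2$, where $\psi^{(j)}$ is generated by $z^{(j)}$. At the sixteen lateral neighbours of $S$ we have $|\psi^{(1)}\psi^{(2)}|=\epsilon^3+O(\epsilon^4)$. Elsewhere the product is $O(\epsilon^4)$ in $l^2$. Hence

$$W(0,0,g)={\rm const}+\epsilon^6g^2\big(32+O(\epsilon)\big). \tag{5.2}$$

The operator $x\partial_x+y\partial_y-2g\partial_g$ annihilates $xyg$. Every other monomial that is not a power of $g$ is divisible by $x^2$, $y^2$ or $xyg^3$, and has a coefficient $O(\epsilon^2)$. So, as $(x,y,g,\epsilon)\to0$,

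$$(x\partial_x+y\partial_y-2g\partial_g)W=-(16+o(1))\epsilon^2(x^2+y^2)-(128+o(1))\epsilon^6g^2 .$$

The origin is thus the only critical point in a neighbourhood independent of $\epsilon$.

### 5.3 Stability of the vortex on the cube

Here $W''$ is negative in the directions $x$ and $y$, so Theorem 2(a) does not apply.

The vortex is invariant under a quarter turn combined with a phase rotation, and it is odd in $n_3$. These symmetries form a group $\mathbb Z_4\times\mathbb Z_2$ that permutes $S$ simply transitively. So $D(\omega)$ is diagonal in the eight characters.

Six characters have $W''\ge0$: the four vertical deviations, the phase rotation, and the direction $g$. Their zeros are real by the proof of Theorem 2(a). The other two characters are complex conjugate, so it suffices to treat one of them. By the same proof, we only need a real $\omega$ at which its entry of $D(\omega)$ is negative.

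The function $|\phi|^2$ is even in each coordinate and symmetric under $n_1\leftrightarrow n_2$. Restrict $L$ to functions with parities $p=(p_1,p_2,-1)$. It has one small eigenvalue $E_{p_1p_2}=O(\epsilon)$, which is simple, with normalized eigenfunction $\psi_{p_1p_2}$. Applying (2.1) to ${\rm Re}\,\phi$ and ${\rm Im}\,\phi$ gives $E_{-+}=E_{+-}=0$.

**Lemma 6.** $E_{++}+E_{--}=-56\epsilon^6+O(\epsilon^7)$.

*Proof.* Fold the lattice onto one octant, indexed by $j\in\mathbb Z_{\ge0}^3$, with the node of $S$ at $j=0$. Then $L$ consists of the hopping $-\epsilon$ and the diagonal

$$1-|\phi_j|^2-\epsilon\sum_{i:\,j_i=0}p_i .$$

Let $E_0$ be the diagonal entry at $0$. Let $E_0+V_i$ and $E_0+V_{ik}$ be the entries at $e_i$ and $e_i+e_k$. With $v_i=\epsilon p_i$, we have

$$V_i=1+v_i,\qquad V_{ii}=1+v_i,\qquad V_{ik}=1+v_i+v_k\quad(i\ne k),$$

up to terms $O(\epsilon)$ that do not depend on $p$.

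Freeze the diagonal and expand in the hopping. The octant is bipartite, so only even orders occur:

$$E=E_0-\epsilon^2\sum_i\frac1{V_i}+\epsilon^4\Big[\sum_{i,k}\frac1{V_iV_k^2}-\sum_i\frac1{V_i^2V_{ii}}-\sum_{i<k}\frac{(V_i^{-1}+V_k^{-1})^2}{V_{ik}}\Big]+\epsilon^6\mathcal R .$$

The remainder $\mathcal R$ is bounded and analytic for $v$ in a fixed complex neighbourhood of zero.

Now form the mixed difference $E_{++}+E_{--}-E_{+-}-E_{-+}$. The remainder contributes $O(\epsilon^8)$. Among the explicit terms, only

$$\epsilon^4\Big[\frac1{V_1V_2^2}+\frac1{V_1^2V_2}-\frac{(V_1^{-1}+V_2^{-1})^2}{V_{12}}\Big]$$

depends on both $v_1$ and $v_2$. The mixed derivative of this bracket is $2+2-18+O(\epsilon)$. The mixed difference is therefore $4\epsilon^2\cdot(-14)\epsilon^4+O(\epsilon^7)$. ∎

A quarter turn fixes $\psi_{++}$ and reverses $\psi_{--}$. Hence the vectors $(\psi_{--},0)$ and $(0,\psi_{++})$ both belong to the same one of the two remaining characters.

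Take $\omega=\frac12(E_{--}-E_{++})$ and $(a,b)=(A\psi_{--},B\psi_{++})$. By (2.2), the quadratic form of $H-\omega\sigma_3$ on this vector is

$$\langle(L-\omega)a,a\rangle+\langle(L+\omega)b,b\rangle-\|\rho\|^2=\tfrac12(E_{++}+E_{--})(|A|^2+|B|^2)-\|\rho\|^2 .$$

By Lemma 6, the form is negative definite on this two-dimensional space.

In this character, the block $H_{22}+i\omega J_{22}$ has exactly one negative direction, the amplitude. Its Schur complement must therefore be negative. So the two small eigenvalues in this character are real and distinct, and the vortex is stable. This completes the proof of Theorem 1. ∎

## 6 Comparison with the symbolic algorithm

The curvatures in (5.1) and (5.2) are $32\epsilon^4$ for the diamond, $32\epsilon^4$ for the double cross and $64\epsilon^6$ for the cube. The corresponding tangent vectors, taken orthogonal to phase rotation, have squared lengths $\frac43$, $2$ and $2$. The quotients are $24\epsilon^4$, $16\epsilon^4$ and $32\epsilon^6$. They agree with the smallest eigenvalues $2i\sqrt6\,\epsilon^2$, $4i\epsilon^2$ and $4i\sqrt2\,\epsilon^3$ tabulated in [7].

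The splitting proved in Section 5.3 agrees with the numerical observation reported there. For the new vortex, (3.4) and (4.3) give three pairs $\lambda=\pm2i\epsilon+o(\epsilon)$ and two pairs $\lambda=\pm2i\sqrt3\,\epsilon+o(\epsilon)$.

Step 2(a) of Algorithm 1 in [7] rejects a configuration when the next term of the bifurcation function is not in the range of the Jacobian. This rule can fail at a point where the kernel jumps.

**Proposition 7.** *On the diamond, the configuration $n_1^2-n_2^2+e^{i\pi/4}n_3$ is rejected by that rule, but it is the limit of a branch of waves.*

*Proof.* We have $W_3=0$. By (5.1), $\nabla W_4$ has a nonzero component along the kernel vector $\partial_\gamma$ of $W_2''$. So the rule rejects the configuration.

Put $s=d_3-\pi/2$. The symmetry $z(n)\mapsto-z(n_2,n_1,-n_3)$ fixes $\gamma$ and reverses $s$. Eliminate the three nondegenerate variables. By (4.4) and (5.1), $\epsilon^{-2}W$ becomes an analytic function of $\gamma$, $\mu=s^2$ and $\eta=\epsilon^2$, namely

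$${\rm const}-4\mu\cos2\gamma+16\eta\cos^2\gamma+O(\mu^2+\eta^2).$$

Near $(\gamma,\mu)=(\pi/4,0)$, the implicit function theorem gives a common zero of its derivatives in $\gamma$ and $\mu$. It satisfies $\gamma=\pi/4+O(\eta)$ and $\mu=2\eta+O(\eta^2)>0$. Thus there are waves with $s=\pm\sqrt2\,\epsilon+O(\epsilon^3)$. ∎

These waves are unstable by Theorem 1. The tables of [7] are unaffected, since all rejections in them occur at the first nontrivial order.

## 7 Conclusion

At small coupling and modulo phase rotation, the cube, the double cross and the diamond carry exactly $7$, $3$ and $8$ spectrally stable standing waves. The three vortices singled out in [7] are stable in the full problem. On the cube and the double cross they are the only stable vortices. The diamond carries a second stable vortex and no stable real soliton.

Theorem 2 and Lemma 3 apply to any finite set of nodes. We have not estimated $\epsilon_0$, enumerated the unstable waves, or addressed nonlinear stability.
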